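\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\cA{\mathcal A}
\newcommand\dd{\,\textup{d}}
\newcommand\eqd{\overset{\mathrm{d}}{=}}
\newcommand\intoo{\int_0^\infty}

\begin{document}
\title[The Brownian supremum process area]
{The Brownian supremum process area and a product of two Gamma variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Janson's formula for the complex moments of the area
under the supremum process of Brownian motion. If the motion is killed at a
rate that is an affine function of its supremum, then a simple function of
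the supremum at the killing time is exponentially distributed. This yields an
identity in law between the area and Gamma variables, which gives all the
moments together with their exact range of finiteness. The only facts used
about Brownian motion are scaling and the law of its first passage times.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The \emph{supremum process} of a standard Brownian motion $B$ is
$S(t):=\max_{0\le u\le t}B(u)$, and its \emph{area} is
\begin{equation}\label{area}
  \cA(t):=\int_0^t S(u)\dd u,\qquad \cA:=\cA(1).
\end{equation}
Brownian scaling gives, for each fixed $t>0$,
\begin{equation}\label{scaling}
  \cA(t)\eqd t^{3/2}\cA.
\end{equation}
Janson \cite[Theorem 1.6]{J} found all moments of $\cA$, and showed in this
way that $\cA$ has what he calls \emph{moments of Gamma type}. Our purpose is
to give a simpler proof of his theorem.

\begin{theorem}[Janson]\label{Tmom}
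If $s$ is a complex number with $\Re s>-1$, then
\begin{align}
\E\cA^s
&=\frac{\Gamma(s+1)\,\Gamma(s+2/3)}{\Gamma(2/3)\,\Gamma(3s/2+1)}
  \Bigl(\frac3{\sqrt8}\Bigr)^s \label{m1}\\
&=\frac{\Gamma(s+1)\,\Gamma(s+5/3)}{\Gamma(5/3)\,\Gamma(3s/2+2)}
  \Bigl(\frac3{\sqrt8}\Bigr)^s \label{m2}\\
&=\frac{2\Gamma(1/3)}{3\sqrt\pi}\cdot
  \frac{\Gamma(3s/2+3/2)}{\Gamma(s+4/3)}
  \Bigl(\frac{\sqrt8}9\Bigr)^s \label{m3}\\
&=\frac{\Gamma(1/3)}{2^{1/3}\pi}\cdot
  \frac{\Gamma(s/2+1/2)\,\Gamma(s/2+5/6)}{\Gamma(s/2+2/3)}
  \Bigl(\frac23\Bigr)^{s/2}, \label{m4}
\end{align}
where the singularity of \eqref{m1} at $s=-2/3$ is removable.
If $s$ is real and $s\le-1$, then $\E\cA^s=\infty$.
\end{theorem}

For $a>0$, let $G_a$ denote a Gamma variable with density
$x^{a-1}e^{-x}/\Gamma(a)$, $x>0$; thus $G_1$ has the standard exponential
distribution $\Exp(1)$. We prove the following probabilistic form of
\eqref{m2} directly, and then obtain Theorem~\ref{Tmom} by taking moments.

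\begin{theorem}\label{Tlaw}
With independent factors on each side,
\begin{equation}\label{law}
  G_2^{3/2}\,\cA\eqd\frac3{\sqrt8}\,G_1\,G_{5/3}.
\end{equation}
\end{theorem}

The proof of Theorem~\ref{Tmom} in \cite{J} starts from a formula of Janson
and Petersson \cite[Theorem 2.1]{JP} for the double Laplace transform of
$\cA$. They derive it by excursion theory: they stop at an independent
exponential time, mark the Poisson process of excursions, and compute
separately the conditional contributions of the completed excursions and of
the last, incomplete one. In \cite{J}, Mellin transforms of the two sides give
\eqref{m1} for $-2/3<s<0$, and a general continuation theorem, based on a
result of Marcinkiewicz, then gives the full range of $s$.

Later work offers other routes, since $\cA$ is the integral of an inverse
stable subordinator. Iksanov \cite[Section 3]{I} expresses the $n$th moment of
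a more general fractional integral as a product of $n$ Gamma quotients, using
a moment formula for local times; see also \cite[Section 3]{IKMS}. To reach
Theorem~\ref{Tmom} from there, one can collapse the product, construct a law
that has the stated complex moments, and use uniqueness in the moment problem.
Letemplier and Simon \cite{LS} represent a class of stable functionals, which
contains $\cA$ up to a scale factor, by infinite products of Beta variables.
They use the Lamperti transform and the double Gamma function.

Our argument is closest to \cite{JP}, and differs from it in two ways. First,
we put the area itself into the killing rate: we kill at the rate
$\lambda+\alpha S(t)$ instead of the constant rate $\lambda$. The double
Laplace transform is then the mean of the reciprocal of the rate at the
killing time. So only the law of the supremum at that time is needed, and the
path does not have to be decomposed. Secondly, we differentiate once in
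$\lambda$. This gives \eqref{law}, in which the obstruction at $s=-2/3$ has
disappeared and the threshold $s=-1$ is simply that of $G_1$. As a result, the
proof needs no excursion theory, local time, moment recursion or analytic
continuation.

\begin{remark}\label{Rcredit}
The individual devices are classical. Killing by an additive functional is the
usual interpretation of Feynman--Kac expectations. Combining scaling with an
exponential time is a standard approach to Brownian areas; see Perman and
Wellner \cite{PW}. Formula \eqref{tail} below is the usual Laplace functional
of the first passage process, and the method of finding the law of a stopped
maximum by subdividing the levels was used by Lehoczky \cite{L}. We claim only
the way these are combined here, which we have not seen elsewhere.
\end{remark}

Section~\ref{Sbasic} contains the one lemma that we need, and both theorems
are proved in Section~\ref{Sarea}. Section~\ref{Sfurther} notes two
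by-products. The textbook facts that we use are stated in
Appendix~\ref{App}.

\section{The basic lemma}\label{Sbasic}

Let $k:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing, and define
\begin{equation*}
  H(t):=\int_0^t k(S(u))\dd u,\qquad
  \Lambda(x):=\int_0^x\sqrt{2k(y)}\dd y.
\end{equation*}
Since $k\ge k(0)>0$, both $H$ and $\Lambda$ are increasing $C^1$ bijections of
$[0,\infty)$. Let $T$ be an $\Exp(1)$ variable independent of $B$, and let
$\zeta:=H^{-1}(T)$. In words, $\zeta$ is the lifetime of $B$ when it is killed
at the rate $k(S(t))$.

\begin{lemma}\label{Lkill}
The variable $\Lambda(S(\zeta))$ has the distribution $\Exp(1)$, and
\begin{equation}\label{life}
  \intoo\E e^{-H(t)}\dd t=\E\frac1{k(S(\zeta))}.
\end{equation}
\end{lemma}

\begin{proof}
Given $B$, we have $\P(\zeta\ge t\mid B)=e^{-H(t)}$, so $\zeta$ has the
conditional density $k(S(t))e^{-H(t)}$. Integrating $1/k(S(t))$ against this
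density and taking expectations, we obtain \eqref{life}.

Next, let $\tau_x$ be the first time that $B$ hits $x\ge0$. Then
$S(\zeta)\ge x$ if and only if $\zeta\ge\tau_x$, and thus
$\P(S(\zeta)\ge x)=\E e^{-H(\tau_x)}$. Fix $x$, and put $x_i:=ix/n$ and
$\Delta_i:=\tau_{x_i}-\tau_{x_{i-1}}$. We have $x_{i-1}\le S(u)\le x_i$ for
$\tau_{x_{i-1}}\le u\le\tau_{x_i}$, and hence
\begin{equation*}
  \sum_{i=1}^n k(x_{i-1})\Delta_i\le H(\tau_x)\le\sum_{i=1}^n k(x_i)\Delta_i.
\end{equation*}
The $\Delta_i$ are independent, with $\E e^{-q\Delta_i}=e^{-(x/n)\sqrt{2q}}$;
see \eqref{Apassage}. Therefore
\begin{equation*}
  \exp\Bigl(-\frac xn\sum_{i=1}^n\sqrt{2k(x_i)}\Bigr)
  \le\E e^{-H(\tau_x)}\le
  \exp\Bigl(-\frac xn\sum_{i=1}^n\sqrt{2k(x_{i-1})}\Bigr).
\end{equation*}
Both exponents contain Riemann sums for $\Lambda(x)$, so letting $n\to\infty$
yields
\begin{equation}\label{tail}
  \P(S(\zeta)\ge x)=\E e^{-H(\tau_x)}=e^{-\Lambda(x)},\qquad x\ge0.
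\end{equation}
This says that $\Lambda(S(\zeta))$ is $\Exp(1)$.
\end{proof}

\section{The moments of the area}\label{Sarea}

We write $c:=3/\sqrt8$.

\begin{proof}[Proof of Theorem~\ref{Tlaw}]
Let $\alpha,\lambda>0$ and take $k(x):=\lambda+\alpha x$. Then
\begin{equation*}
  H(t)=\lambda t+\alpha\cA(t),\qquad
  \Lambda(x)=\frac{k(x)^{3/2}-\lambda^{3/2}}{c\alpha}.
\end{equation*}
By Lemma~\ref{Lkill}, $k(S(\zeta))^{3/2}\eqd\lambda^{3/2}+c\alpha G_1$.
Hence \eqref{life} and \eqref{scaling} give
\begin{equation}\label{double}
  \intoo e^{-\lambda t}\E e^{-\alpha t^{3/2}\cA}\dd t
  =\E\bigl(\lambda^{3/2}+c\alpha G_1\bigr)^{-2/3},
\end{equation}
which is the formula of Janson and Petersson.

Differentiate \eqref{double} with respect to $\lambda$ at $\lambda=1$. This
may be done under the integral and the expectation, since for $\lambda\ge1/2$
the derivatives are bounded in absolute value by $te^{-t/2}$ and
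$\lambda^{-2}\le4$, respectively. We find
\begin{equation*}
  \intoo te^{-t}\E e^{-\alpha t^{3/2}\cA}\dd t=\E(1+c\alpha G_1)^{-5/3}.
\end{equation*}
Now $te^{-t}$ is the density of $G_2$, and $(1+y)^{-5/3}=\E e^{-yG_{5/3}}$
for $y\ge0$. Thus
\begin{equation*}
  \E e^{-\alpha G_2^{3/2}\cA}=\E e^{-\alpha cG_1G_{5/3}},\qquad\alpha>0,
\end{equation*}
and \eqref{law} follows by the uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmom}]
By \eqref{law}, $\cA>0$ almost surely, and for every real $s$,
\begin{equation}\label{factor}
  \E G_2^{3s/2}\cdot\E\cA^s=c^s\,\E G_1^s\cdot\E G_{5/3}^s
\end{equation}
as an identity in $(0,\infty]$. For $s>-1$ the right side is finite by
\eqref{Amom}, and so $\E\cA^s<\infty$. Consequently, \eqref{factor} holds for
all complex $s$ with $\Re s>-1$, every expectation being absolutely
convergent, and by \eqref{Amom} it is \eqref{m2}. For $s=-1$ the right side of
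\eqref{factor} is infinite while $\E G_2^{-3/2}$ is finite, so
$\E\cA^{-1}=\infty$. The same then holds for every real $s\le-1$, because
$\cA^{-1}\le1+\cA^s$.

It remains to check that the four expressions agree. The quotient of
\eqref{m2} by \eqref{m1} is
$(s+\frac23)\big/\bigl(\frac23(\frac32s+1)\bigr)=1$. For the other two, let
$\propto$ denote equality up to a factor independent of $s$. The
multiplication formula \eqref{Amult}, applied to $\Gamma(3s+3)$ with $m=3$ and
with $m=2$, gives
\begin{equation*}
  27^s\,\Gamma(s+1)\Gamma(s+\tfrac43)\Gamma(s+\tfrac53)
  \propto 8^s\,\Gamma(\tfrac{3s}2+\tfrac32)\Gamma(\tfrac{3s}2+2).
\end{equation*}
Since $8c/27=\sqrt8/9$, this shows that \eqref{m2} and \eqref{m3} are
proportional. Similarly,
\begin{align*}
  \Gamma(\tfrac{3s}2+\tfrac32)&\propto 27^{s/2}\,
  \Gamma(\tfrac s2+\tfrac12)\Gamma(\tfrac s2+\tfrac56)\Gamma(\tfrac s2+\tfrac76),\\
  \Gamma(s+\tfrac43)&\propto 4^{s/2}\,
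  \Gamma(\tfrac s2+\tfrac23)\Gamma(\tfrac s2+\tfrac76),
\end{align*}
and since $\frac8{81}\cdot\frac{27}4=\frac23$, also \eqref{m3} and \eqref{m4}
are proportional. Finally, all the expressions equal $1$ at $s=0$. For
\eqref{m4} this uses $\Gamma(1/3)\Gamma(5/6)=2^{1/3}\sqrt\pi\,\Gamma(2/3)$,
which is \eqref{Amult} with $m=2$ and $z=1/3$.
\end{proof}

\section{Further remarks}\label{Sfurther}

\begin{remark}\label{Rdensity}
The density of $\cA$ can be found from Theorem~\ref{Tmom} without Mellin
inversion. Let $V$ have the Beta distribution with parameters $1/2$ and $1/6$,
independently of $G_{5/6}$. Then \eqref{m4} equals
$\E(\frac23VG_{5/6})^{s/2}$. Taking $s$ imaginary, we see that
$\cA^2\eqd\frac23VG_{5/6}$. Conditioning on $V=1/(1+v)$ now gives the density
\begin{equation*}
  f_{\cA}(x)=\frac{2^{5/6}3^{1/3}}{\Gamma(2/3)\Gamma(1/6)}\,
  x^{2/3}e^{-3x^2/2}\intoo e^{-3x^2v/2}\,v^{-5/6}(1+v)^{1/6}\dd v,
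  \qquad x>0.
\end{equation*}
This is the integral form of the last formula in \cite[Theorem 1.8]{J}. As
$x\to\infty$, the integral is asymptotic to $\Gamma(1/6)(3x^2/2)^{-1/6}$, by
rescaling $v$ and dominated convergence. We recover \cite[Theorem 1.9]{J}:
\begin{equation*}
  f_{\cA}(x)\sim\frac{2\cdot3^{1/6}}{\Gamma(2/3)}\,x^{1/3}e^{-3x^2/2}.
\end{equation*}
\end{remark}

\begin{remark}\label{Rstable}
Let $0<\beta<1$, let $(\tau_x)$ be a stable subordinator with
$\E e^{-q\tau_x}=e^{-xq^\beta}$, and let $S$ be its (continuous) inverse.
Define $\cA$ by \eqref{area} and put $p:=1+\beta$. The proofs of
Lemma~\ref{Lkill} and Theorem~\ref{Tlaw} apply with $\sqrt{2k}$ replaced by
$k^\beta$, and with both $3/2$ and $c$ replaced by $p$. They give
\begin{equation*}
  G_2^{\,p}\,\cA\eqd p\,G_1\,G_{1+1/p}.
\end{equation*}
These areas are among the functionals studied by other methods in
\cite{I,IKMS,LS}.
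\end{remark}

\appendix
\section{Standard facts}\label{App}

The first passage times $\tau_x:=\inf\{t\ge0:B(t)=x\}$, $x\ge0$, are almost
surely finite and have independent increments, with
\begin{equation}\label{Apassage}
  \E e^{-q(\tau_y-\tau_x)}=e^{-(y-x)\sqrt{2q}},\qquad 0\le x\le y,\quad q>0;
\end{equation}
see \cite[Sections II.3 and III.3]{RY}.

A probability distribution on $[0,\infty)$ is determined by its Laplace
transform on $(0,\infty)$; see \cite[Section XIII.1]{F}.

Euler's integral for the Gamma function gives $\E e^{-yG_a}=(1+y)^{-a}$ for
$y\ge0$, and
\begin{equation}\label{Amom}
  \E G_a^s=\frac{\Gamma(a+s)}{\Gamma(a)},\qquad\Re s>-a,
\end{equation}
while $\E G_a^s=\infty$ for real $s\le-a$. The Gamma function has no zeros,
and it satisfies $\Gamma(z+1)=z\Gamma(z)$ and Gauss's multiplication formula
\begin{equation}\label{Amult}
  \Gamma(mz)=(2\pi)^{(1-m)/2}\,m^{mz-1/2}\prod_{j=0}^{m-1}\Gamma(z+j/m),
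  \qquad m=2,3,\dots;
\end{equation}
see \cite[Section 6.1]{AS}.

\end{document}
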